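# Exact image positions and Einstein rings of a Schwarzschild-like black hole in metric-affine bumblebee gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we solve the exact lens equation of a Schwarzschild-like black hole in metric-affine bumblebee gravity. We first develop a formalism for static, spherically symmetric and asymptotically conical spacetimes, which gives the image position as a power series about the photon sphere with elementary coefficients. For the bumblebee black hole, including the Schwarzschild case, we prove that this one series converges for every source and observer outside the horizon, every image order and every allowed Lorentz symmetry breaking coefficient $\ell$. We also bound its remainder. For charged lenses, convergence in all configurations is equivalent to the existence of a horizon. For a much wider class of metrics, the series is summable to the exact image position. In addition, we obtain the weak-field Einstein ring to all orders, with an error bound uniform in the relative size of $\ell$ and the mass. This extends and corrects the known second-order formula.

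## I. Introduction

Local Lorentz invariance is built into General Relativity (GR), but it may fail in a quantum theory of gravity. Bumblebee models describe such a Lorentz symmetry breaking (LSB) by a vector field with a nonzero vacuum value [1]. Their metric-affine version has an exact Schwarzschild-like solution [2], whose far region is a cone rather than flat space.

Gravitational lensing probes this geometry. Gao [3] extended the formalism of Keeton and Petters [4] to such spacetimes, obtaining the deflection angle to third order and the Einstein ring to second order. Weak deflection series are now available to arbitrary order, with finite distances or non-flat asymptotics [5], and in the Schwarzschild case with closed coefficients and truncation bounds [6]. Higher-order images are treated by a separate expansion, the strong deflection limit [7, 8], which was applied to the bumblebee black hole in [9].

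These expansions give the angle swept by a ray of known impact parameter. An observer needs the inverse, namely the direction of the ray that comes from a given source. The exact lens equation [10, 11] determines this direction implicitly, through elliptic integrals for the black hole considered here. Its usual explicit solutions hold for weak fields [3, 4, 12] or large winding numbers [7], or are approximations [13]. To our knowledge, no explicit series has been shown to converge for all images and all distances. The cone adds a further difficulty. Övgün, Pantig and Panotopoulos [14] recently stressed that a conical deflection angle should not be inserted into a flat lens equation, and left the conical lens map as a next step.

In this paper we obtain a globally convergent solution. The key observation is that the orbit equation, centred on the photon sphere, is the stationary Fisher–Kolmogorov–Petrovskii–Piskunov equation [15], whose expansion has only nonnegative terms. That positivity is classical in the theory of branching diffusions [16], and the comparison and uniqueness methods we use are also standard [17]. What is new is the resulting solution of the lens equation, with its range of validity and error bounds.

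The paper is organized as follows. In Sec. II we construct the series and prove its convergence. In Sec. III we apply it to metric-affine bumblebee gravity and derive the weak-field Einstein ring to all orders. Sec. IV treats the shadow, and Sec. V contains our conclusions. We set $G=c=1$.

## II. Generalized formalism for the image positions

### A. The orbit equation about the photon sphere

Consider the line element
$$ds^2=-A(r)dt^2+B(r)dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2). \tag{2.1}$$
We assume that $A$ and $B$ are positive and real analytic in a static region $r>r_h$, and analytic in $1/r$ at infinity, with limits $a_0,b_0>0$. We also assume that $A/r^2$ has an outermost critical point $r_p>r_h$, the photon sphere, which is a nondegenerate maximum.

An equatorial ray with $b=L/E$ obeys $AB\,(dr/d\phi)^2=r^4(b^{-2}-A/r^2)$. We introduce
$$x=\frac{\phi}{\sqrt{b_0}},\qquad U=\int_r^\infty\sqrt{\frac{AB}{a_0b_0}}\,\frac{dr}{r^2},\qquad V(U)=\frac{A}{a_0r^2},\qquad \bar b=\sqrt{a_0}\,b. \tag{2.2}$$
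Then $V=U^2+O(U^3)$, and the geodesic equations become
$$U'^2+V=\bar b^{-2},\qquad U''=-\tfrac12V_U, \tag{2.3}$$
where $U'=dU/dx$.

Let $U_p=U(r_p)$. The variable $y=1-U/U_p$ vanishes on the photon sphere and equals $1$ at infinity. It satisfies
$$y''=\kappa^2[y-f(y)],\qquad \kappa^2=-\tfrac12V_{UU}(U_p), \tag{2.4}$$
where $f$ has the Taylor expansion
$$f(y)=\sum_{n\ge2}p_ny^n,\qquad p_n=\frac{(-1)^{n+1}U_p^{\,n-1}V^{(n+1)}(U_p)}{2\kappa^2\,n!}. \tag{2.5}$$
Equivalently, $z=1-y$ satisfies
$$z''+F(z)=0,\qquad F(z)=\frac{V_U(U_pz)}{2U_p}=\kappa^2[1-z-f(1-z)]. \tag{2.6}$$
Since $F(0)=0$ and $F'(0)=1$, we have $f(1)=1$ and $\kappa^2[f'(1)-1]=1$.

Let the source and the observer lie at radii $r_S\le\infty$ and $r_O<\infty$, with angular separation $\Psi\in[0,\pi]$ as seen from the centre. A nonradial ray joining them is a solution of (2.4) with
$$y(0)=y_S,\qquad y(\Phi)=y_O,\qquad \Phi=\frac{2\pi j\pm\Psi}{\sqrt{b_0}}>0. \tag{2.7}$$
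The integer $j$ and the sign label the image. A static observer sees it at an angle $\vartheta$ from the centre, where $\cot\vartheta=\sqrt B\,r^{-1}dr/d\phi$. Thus
$$\cot\vartheta=\frac{U_p}{\sqrt{V(U_O)}}\,P,\qquad P\equiv y'(\Phi). \tag{2.8}$$
Solving the lens equation means finding $P$ in terms of $y_S$, $y_O$ and $\Phi$.

### B. The series solution

Define
$$h_S=\frac{\sinh\kappa(\Phi-x)}{\sinh\kappa\Phi},\quad h_O=\frac{\sinh\kappa x}{\sinh\kappa\Phi},\quad G(x,x')=\frac{\kappa\sinh\kappa x_<\,\sinh\kappa(\Phi-x_>)}{\sinh\kappa\Phi}, \tag{2.9}$$
where $x_<$ and $x_>$ are the smaller and the larger of $x,x'$. All three functions are nonnegative for every $\Phi>0$. Let $\mathcal G$ be the integral operator on $[0,\Phi]$ with kernel $G$. The problem (2.4), (2.7) is equivalent to
$$y=T(y)\equiv Y_1+\mathcal Gf(y),\qquad Y_1=y_Sh_S+y_Oh_O. \tag{2.10}$$
Collecting terms of equal degree in $(y_S,y_O)$, we set, for $n\ge2$,
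$$N_n=\sum_{d=2}^np_d\sum_{\substack{n_1+\dots+n_d=n\\ n_i\ge1}}Y_{n_1}\cdots Y_{n_d},\qquad Y_n=\mathcal GN_n. \tag{2.11}$$
The slopes $P_n=Y_n'(\Phi)$ are
$$P_1=\kappa\,\frac{y_O\cosh\kappa\Phi-y_S}{\sinh\kappa\Phi},\qquad P_n=-\kappa^2\int_0^\Phi h_ON_n\,dx\quad(n\ge2). \tag{2.12}$$
Every integrand is a finite sum of powers of $x$ times exponentials. Hence $Y_n$ and $P_n$ are homogeneous polynomials of degree $n$ in $(y_S,y_O)$ with elementary coefficients. The formal solution is
$$y=\sum_{n\ge1}Y_n,\qquad P=\sum_{n\ge1}P_n. \tag{2.13}$$

### C. Convergence and truncation error

We use two conditions on the metric:
$$p_n\ge0\quad\text{for all } n\ge2, \tag{2.14}$$
$$F(z)/z\ \text{ is strictly decreasing on }(0,1]. \tag{2.15}$$
The first implies the second. By Pringsheim's theorem, a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. Since $f$ is analytic on $[0,1]$, under (2.14) its radius of convergence exceeds $1$ and $\sum p_n=1$. Then $F$ is strictly concave on $[0,1]$, which gives (2.15).

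Under (2.15), the problem (2.4), (2.7) has at most one solution with values in $[0,1]$. To see this, note first that $z>0$ on $(0,\Phi]$. An interior zero would be a double zero, forcing $z\equiv0$ and contradicting $y_O<1$. Now suppose $z_1>z_2$ on a maximal interval $(x_1,x_2)$. Then
$$\big[z_1'z_2-z_2'z_1\big]_{x_1}^{x_2}=\int_{x_1}^{x_2}z_1z_2\left[\frac{F(z_2)}{z_2}-\frac{F(z_1)}{z_1}\right]dx>0. \tag{2.16}$$
But $z_1=z_2\ge0$ at both ends, while $(z_1-z_2)'$ is nonnegative at $x_1$ and nonpositive at $x_2$. The left side is therefore nonpositive, a contradiction.

**Result 1.** *Assume (2.14), and let $y_S,y_O>-1$. For every $\Phi>0$, exactly one ray satisfies (2.7) in the part $y\ge-1$ of the static region. It is given by (2.13), and both series converge absolutely. If the radius of convergence of $f$ exceeds $5/4$, then for all $N\ge1$*
$$\Big|P-\sum_{n=1}^NP_n\Big|\le\kappa f(5/4)\left(\frac{\eta}{\rho}\right)^{N+1}, \tag{2.17}$$
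*where*
$$\eta=\max(|y_S|,|y_O|),\quad \rho=1+\frac{\gamma^2}{8\beta},\quad \gamma=\cos\frac{\min(\Phi,2\pi)}{2},\quad \beta=\tfrac12\kappa^2f''(5/4).$$

The proof has four steps.

*Comparison.* Take nonnegative boundary data, so that all $Y_n\ge0$. Suppose that a continuous function $Z\ge0$, with values inside the disc of convergence of $f$, satisfies $Z\ge T(Z)$. The partial sums $S_N=Y_1+\dots+Y_N$ obey $S_{N+1}\le T(S_N)$, because $f(S_N)$ consists of $N_2+\dots+N_{N+1}$ and further nonnegative terms. By induction, $S_N\le Z$. By monotone convergence, $\sum Y_n$ solves (2.10), and
$$\sum_{n\ge1}Y_n\le Z,\qquad \sum_{n\ge2}|P_n|\le\kappa^2\int_0^\Phi h_Of(Z)\,dx\le\kappa f(\max Z). \tag{2.18}$$
The last step uses $\kappa\int_0^\Phi h_O\,dx=\tanh(\kappa\Phi/2)<1$.

*Existence.* Let a hat denote quantities built from the data $(|y_S|,|y_O|)$, so that $|Y_n|\le\hat Y_n$. The identity $h_S+h_O+\mathcal G1=1$, together with $f(1)=1$, shows that $Z=1$ is admissible for these data. Both series (2.13) therefore converge absolutely. Rearrangement shows that $y$ solves (2.10) and that $P=y'(\Phi)$.

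We must still check that this solution lies in the static region. The double-zero argument gives $|y|\le\hat y<1$ for $0<x<\Phi$. At a negative interior minimum we would have $y''\le\kappa^2(y+y^2)<0$, which is impossible. Hence $\min(0,y_S,y_O)\le y<1$ in the interior, as required.

*Uniqueness.* The iterates $\hat T^n(0)$ increase and the iterates $\hat T^n(1)$ decrease. Both limits are solutions with values in $[0,1]$, so they coincide by (2.16). Thus $d_n=\hat T^n(1)-\hat T^n(0)\to0$. Positivity of the $p_n$ gives
$$|f(a+e)-f(a)|\le f(\hat a+d)-f(\hat a)\qquad\text{if } |a|\le\hat a,\ \ |e|\le d,\ \ \hat a+d\le1.$$
For any solution $w$ with $|w|\le1$, induction now yields $|T^n(0)|\le\hat T^n(0)$ and $|w-T^n(0)|\le d_n$. So $w=\lim T^n(0)$ is unique.

*Error bound.* We construct a better comparison function. Put $\tau=\gamma/4$ and
$$v=\tau^2-(\tau+\tau^2)\cos\xi,\qquad \xi=\max\left\{0,\ \tfrac12\min(\Phi,2\pi)-\min(x,\Phi-x)\right\}. \tag{2.19}$$
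The function $v$ is $C^1$ and piecewise smooth. It lies between $-\tau$ and its boundary value $-\gamma^2(3+\gamma)/16$, which belongs to $[-\gamma^2/4,-\gamma^2/8]$. Hence $|v|\le|\tau|\le1/4$.

Where $\xi>0$ we have $v''+v=\tau^2\ge v^2$. If $\Phi>2\pi$ there is also a plateau on which $v=1/4$, and $v''+v\ge v^2$ holds there too.

Next,
$$\beta\ge\tfrac12\kappa^2\sum n(n-1)p_n\ge\kappa^2\sum(n-1)p_n=1,$$
and Taylor's theorem gives $F(z)\ge z-\beta z^2$ for $|z|\le1/4$. Therefore $Z=1-v/\beta$ takes values in $[3/4,5/4]$ and satisfies
$$-Z''+\kappa^2[Z-f(Z)]=\frac{v''}{\beta}+F\Big(\frac v\beta\Big)\ge\frac{v''+v-v^2}{\beta}\ge0. \tag{2.20}$$
Also $Z\ge\rho$ at both ends. Since $G\ge0$, the function $Z$ is admissible for the data $(\rho,\rho)$, and (2.18) gives
$$\sum_{n\ge2}\rho^n|P_n(1,1)|\le\kappa f(5/4).$$
For $n\ge2$ the coefficients of $P_n$ all have the same sign, so $|P_n(y_S,y_O)|\le\eta^n|P_n(1,1)|$. This proves (2.17).

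The coefficients have a probabilistic meaning [16], which the proof does not use. Let particles diffuse in $[0,\Phi]$ with generator $d^2/dx^2$, split at rate $\kappa^2$ into $n$ particles with probability $p_n$, and stop at the ends. The coefficient of $y_S^iy_O^j$ in $y(x)$ is the probability that a family started at $x$ ends with $i$ particles at the source and $j$ at the observer. The critical length for survival is $\Phi=\pi$, which is the primary Einstein ring of an asymptotically flat lens.

### D. Metrics without positivity

The same coefficients solve the lens equation under the weaker condition (2.15).

**Result 2.** *Assume (2.15), and let $r_S,r_O\ge r_p$. For every $\Phi>0$, exactly one ray satisfies (2.7) in $r\ge r_p$, and*
$$P=\lim_{\nu\to0^+}\sum_{n\ge1}n^{-\nu n}P_n. \tag{2.21}$$

To prove this, consider the data $(sy_S,sy_O)$ with $0\le s\le1$. The constants $0$ and $1$ are a subsolution and a supersolution, so a solution exists between them [17]. It is unique by (2.16). Uniqueness and the Arzelà–Ascoli theorem show that it depends continuously on $s$ in $C^1$.

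Let $w''+F'(z)w=0$ with $w(0)=0$ and $w'(0)=1$. If $w$ had a first zero $x_1\in(0,\Phi]$, then (2.15) would give
$$w'(x_1)z(x_1)-z(0)=\int_0^{x_1}[F(z)-zF'(z)]\,w\,dx\ge0.$$
The left side is negative, so $w(\Phi)\ne0$. The analytic implicit function theorem, applied to the initial slope, now shows that $P$ is analytic in $s$ along $[0,1]$. By (2.10), its Taylor series at $s=0$ is $\sum P_ns^n$.

Lindelöf's theorem [18] states that if such a series continues analytically along $[0,1]$, then $\sum n^{-\nu n}P_n$ tends to the value at $s=1$ as $\nu\to0^+$. This proves (2.21).

Condition (2.15) holds whenever the equatorial optical metric $(B\,dr^2+r^2d\phi^2)/A$ has nonpositive Gaussian curvature outside the photon sphere. With $W=\sqrt V$, this curvature equals $(a_0/b_0)W^3W_{UU}$, so $W$ is then concave. Hence $F/z=(W/U)W_U$ is a product of positive nonincreasing functions on $(0,U_p)$. Being analytic and nonconstant, it is strictly decreasing.

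### E. Charged lenses

Let
$$\frac{A}{a_0}=\frac{b_0}{B}=1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad 0\le Q^2<\tfrac98M^2, \tag{2.22}$$
with $M>0$. This family contains the Reissner–Nordström metric and, after rescaling the parameters, the Kalb–Ramond black holes of [14].

**Result 3.** *For (2.22), the series for $P$ converges for all positions in the static exterior and all $\Phi>0$ if and only if there is a horizon, $|Q|\le M$.*

Here $U=1/r$ and $r_p=\tfrac12(3M+\sqrt{9M^2-8Q^2})$. With $q=2Q^2/r_p^2$ we find
$$F=z(1-z)(1-qz),\qquad \kappa^2=1-q,\qquad f=\frac{(1-2q)y^2+qy^3}{1-q}. \tag{2.23}$$
The parameter $q\in[0,1)$ increases with $|Q|$ and equals $1/2$ at $|Q|=M$. So (2.14) holds exactly when $|Q|\le M$. In that case the horizon radius $r_+=M+\sqrt{M^2-Q^2}$ satisfies $r_p\le2M+\sqrt{2(M^2-Q^2)}\le2r_+$. Thus $y=1-r_p/r>-1$ in the whole exterior, and Result 1 applies.

For $q>1/2$, put $y_*=(1-q)/q<1$ and $y=-y_*w$. Then $w$ obeys (2.4) with $f$ replaced by
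$$\tilde f(w)=\frac{(2q-1)w^2+(1-q)w^3}{q},$$
which has positive coefficients. Take $\Phi=\pi/\sqrt{y_*}$ and $y_S=y_O\in(y_*,1)$, and suppose that $\sum P_n$ converges. It is a power series in the common boundary value, so the series for the $\tilde f$ problem converges absolutely at some boundary value $w_b>1$.

By (2.12), the sum $w$ of the corresponding nonnegative orbit terms then has $\int h_O\tilde f(w)\,dx<\infty$. Since $G(x,x')\le\kappa\sinh(\kappa\Phi)\,h_O(x')$, this sum is a bounded solution. Convexity gives
$$-w''=\kappa^2[\tilde f(w)-w]\ge y_*(w-1).$$
Multiplying by $\sin(\pi x/\Phi)$ and integrating by parts yields $-2\sqrt{y_*}\,(w_b-1)\ge0$, a contradiction. This proves Result 3. The horizonless lenses still satisfy (2.15), so (2.21) applies to them.

## III. Gravitational lensing in metric-affine bumblebee gravity

### A. The Schwarzschild-like metric

The solution of [2] is (2.22) with $Q=0$ and
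$$a_0=\left[\Big(1+\frac{3\ell}{4}\Big)\Big(1-\frac{\ell}{4}\Big)\right]^{-1/2},\qquad k\equiv\sqrt{b_0}=\frac{(1+3\ell/4)^{1/4}}{(1-\ell/4)^{3/4}}, \tag{3.1}$$
where $-4/3<\ell<4$. As in [2, 3], light follows the null geodesics of this metric. We have $y=1-3M/r$, $\kappa=\beta=1$ and $f=y^2$, so the orbit equation is
$$y''=y-y^2. \tag{3.2}$$
The LSB coefficient enters the image positions only through $\Phi=(2\pi j\pm\Psi)/k$. For $i=S,O$ we write
$$y_i=1-\frac{3M}{r_i},\qquad m_i=\frac{M}{r_i}\sqrt{1-\frac{2M}{r_i}}. \tag{3.3}$$

### B. The positions of all images

The recursion (2.11) reduces to $Y_n=\mathcal G\sum_{i=1}^{n-1}Y_iY_{n-i}$. Using
$$\int_0^\Phi h_O^2h_S\,dx=\int_0^\Phi h_Oh_S^2\,dx=\frac{\int_0^\Phi h_O^3\,dx}{2+\cosh\Phi}=\frac{\tanh^2(\Phi/2)}{3\sinh\Phi},$$
we obtain
$$3m_O\cot\vartheta=\frac{y_O\cosh\Phi-y_S}{\sinh\Phi}-\frac{\tanh^2(\Phi/2)}{3\sinh\Phi}\Big[(2+\cosh\Phi)y_O^2+2y_Oy_S+y_S^2\Big]+\sum_{n\ge3}P_n. \tag{3.4}$$

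By Result 1, *this formula is exact and absolutely convergent for every image, all $r_S,r_O>2M$ and all $\ell\in(-4/3,4)$.* The remainder after $N$ terms is at most
$$\frac{25}{16}\left(\frac{\eta}{1+\gamma^2/8}\right)^{N+1}. \tag{3.5}$$
The Einstein rings of a source behind the lens correspond to $\Phi=(2j+1)\pi/k$ with $j=0,1,\dots$. For $k\le3/2$, every ring with $j\ge1$ has a remainder of at most $\frac{25}{16}(8/9)^{N+1}$, whatever the distances.

### C. The size of the primary Einstein ring

The ratio in (3.5) approaches $1$ only when $\Phi$ is close to $\pi$ and an end point is far from the lens. This includes the weak-field ring studied in [3], for which we now derive a rapidly convergent expansion.

Take $r_S,r_O>3M$ and a ray with its pericentre between the end points. We change variables as in [5], setting $\bar bW=\sin\chi$ with $W=U\sqrt{1-2MU}$. Then (2.3) gives $dx=(dU/dW)\,d\chi$. By Lagrange inversion,
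$$\frac{dU}{dW}=\sum_{n\ge0}c_n(MW)^n,\qquad c_n=[s^n](1-2s)^{-(n+1)/2}, \tag{3.6}$$
where $[s^n]$ extracts a Taylor coefficient. The first values are $1,\,2,\,15/2,\,32$. Evaluating the positive series for $(1-2s)^{-(n+1)/2}$ at $s=1/3$ gives $c_n\le\sqrt3\,(\sqrt{27})^n$.

We introduce
$$m=m_O+m_S,\qquad\lambda_i=\frac{m_i}{m},\qquad\mu=\frac{M}{\bar b},\qquad\sigma=\frac{m}{\mu},\qquad\delta=\pi-\Phi. \tag{3.7}$$
Then $\sin\vartheta=\lambda_O\sigma$, and $\chi$ runs from $\arcsin(\lambda_S\sigma)$ to $\pi-\vartheta$. Integrating (3.6) term by term gives the exact lens equation
$$\sigma-4\mu-\delta=R(\mu,\sigma), \tag{3.8}$$
where
$$R=\sum_{n\ge2}c_nI_n\mu^n-\sum_{i=S,O}\Big[J_0(\lambda_i\sigma)-\lambda_i\sigma+\sum_{n\ge1}c_n\mu^nJ_n(\lambda_i\sigma)\Big], \tag{3.9}$$
$$I_n=\int_0^\pi\sin^n\chi\,d\chi,\qquad J_n(s)=\int_0^s\frac{u^n\,du}{\sqrt{1-u^2}}.$$

When $R$ is dropped, the positive solution is
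$$\sigma_0=\frac{\varepsilon+\delta}{2},\qquad\mu_0=\frac{\varepsilon-\delta}{8},\qquad\varepsilon\equiv\sqrt{\delta^2+16m}. \tag{3.10}$$
Writing $\sigma=\sigma_0(1+\zeta)$ and $\mu=\mu_0/(1+\zeta)$, we turn (3.8) into
$$\zeta=H(\zeta)\equiv\frac{R\big(\mu_0/(1+\zeta),\,\sigma_0(1+\zeta)\big)}{\sigma_0+4\mu_0/(1+\zeta)}. \tag{3.11}$$

**Result 4.** *If $r_S,r_O>3M$ and $\varepsilon\le1/20$, then for either sign of $\delta$*
$$\sin\vartheta=\lambda_O\sigma_0\Big(1+\sum_{n\ge1}\zeta_n\Big),\qquad \zeta_n=\frac1n[\zeta^{n-1}]H(\zeta)^n,\qquad|\zeta_n|\le\frac{(12\varepsilon)^n}{2n}. \tag{3.12}$$

For the proof, take complex $|\zeta|\le1/2$. Then $|\mu|\le\varepsilon/2\le1/40$, $|\sigma|\le3\varepsilon/2$ and $|\mu\sigma|=m\le\varepsilon^2/16$. Since $I_n\le3\pi/8$ for $n\ge4$, the first sum in (3.9) is bounded by
$$|\mu|^2\left[\frac{15\pi}{4}+\frac{128}{3}|\mu|+\frac{3\pi}{8}\,\frac{729\sqrt3\,|\mu|^2}{1-\sqrt{27}\,|\mu|}\right]\le14|\mu|^2\le\frac72\varepsilon^2.$$
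For the remaining terms we use $\lambda_S+\lambda_O=1$ and
$$|J_0(s)-s|\le\frac{|s|^3}{6(1-|s|^2)},\qquad|J_n(s)|\le\frac{|s|^{n+1}}{(n+1)\sqrt{1-|s|^2}}.$$
These terms contribute at most $|\sigma|^3/5+5m|\sigma|\le2\varepsilon^3$. Hence $|R|\le4\varepsilon^2$.

On the same disc $\mathrm{Re}\,(1+\zeta)^{-1}\ge2/3$, and $\sigma_0+4\mu_0=\varepsilon$. The denominator in (3.11) therefore has real part at least $2\varepsilon/3$, so $|H|\le6\varepsilon<1/2$.

Lagrange's theorem [19] states that if $H$ is analytic on a closed disc about $0$ and $|H|<|\zeta|$ on its boundary, then $\zeta=H(\zeta)$ has exactly one root inside, equal to $\sum\zeta_n$. Cauchy's estimate gives the bound in (3.12). The root is real because it is unique, and it has $0<\mu<1/\sqrt{27}$ and $0<\sigma<1$. It therefore describes a ray with its pericentre below both radii and with sweep $\Phi$. By Result 1 this is the only ray, which completes the proof.

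The primary ring has
$$\delta=\pi\Big(1-\frac1k\Big)=\frac{3\pi\ell}{8}-\frac{15\pi\ell^2}{128}+O(\ell^3). \tag{3.13}$$
Each order in $\varepsilon$ needs only finitely many terms of (3.9). With $\zeta_1=H(0)$, $\zeta_2=H(0)H'(0)$ and $e_1=15\pi\mu_0^2/(4\varepsilon)$, the ring radius through third order is
$$\frac{\sin\vartheta_E}{\lambda_O\sigma_0}=1+e_1-e_1^2\Big(2-\frac{4\mu_0}{\varepsilon}\Big)+\frac1\varepsilon\left[\frac{128}{3}\mu_0^3-(\lambda_O^2+\lambda_S^2)\mu_0\sigma_0^2-\frac{\lambda_O^3+\lambda_S^3}{6}\sigma_0^3\right]+O(\varepsilon^3). \tag{3.14}$$
Through second order this becomes
$$\vartheta_E=\frac{r_S}{r_S+r_O}\,\frac{\delta+\varepsilon}{2}+\frac{15\pi M}{32r_O}\Big(1-\frac{\delta}{\varepsilon}\Big)+O(\varepsilon^3). \tag{3.15}$$
For $\ell=0$, Eq. (3.15) is the GR result [4]. For $M\to0$ and $\ell>0$, Eq. (3.8) reduces to $\arcsin(\lambda_O\sigma)+\arcsin(\lambda_S\sigma)=\delta$, which is Perlick's exact equation for a massless cone [11].

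With $d_L=r_O$ and $d_{LS}=r_S$, the ring radius of [3] agrees with (3.15) at first order but not at second order. That calculation uses a flat lens equation and the relation $\sin\vartheta=b/d_L$. In effect it replaces $\delta$ by $\pi(k-1)$ and multiplies the leading mass term by $1+\ell/2$. The latter factor depends on how $d_L$ is defined, but the former difference persists at $M=0$. There the coefficient of $\lambda_O\ell^2$ is $-15\pi/128$, in place of $+3\pi/128$. For the galaxy ESO325-G004 the relative change is of order $10^{-5}$ or less, so it does not alter the estimate of $\ell$ made in [3].

## IV. Shadow in metric-affine bumblebee gravity

The large-$\Phi$ behaviour provides a check of (3.4). The first integral (2.3) reads
$$\frac{27M^2}{\bar b^2}=1+3P^2-3y_O^2+2y_O^3. \tag{4.1}$$
Inserting the two explicit terms of (3.4) and keeping the first order in $e^{-\Phi}$, we find
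$$\frac{\bar b}{3\sqrt3M}-1\simeq6y_Sy_O\Big[1+\frac{y_S+y_O}{3}+\cdots\Big]e^{-\Phi}. \tag{4.2}$$
This agrees with the expansion of the finite-distance strong deflection formula [7], whose right side in our variables is
$$216\,e^{-\Phi}\prod_{i=S,O}\frac{y_i}{3-y_i+\sqrt{9-6y_i}}.$$

The edge of the shadow is formed by rays asymptotic to $y=0$, for which $\bar b=3\sqrt3M$. Its angular radius therefore satisfies
$$\sin\vartheta_{sh}=\frac{3\sqrt3M}{r_O}\sqrt{1-\frac{2M}{r_O}}. \tag{4.3}$$
This is Synge's formula [20]. It does not contain $\ell$, as Lambiase et al. [21] already noted. The $\ell$-dependent radius used in [3] is $b=\bar b/\sqrt{a_0}$, which changes under a rescaling of $t$ and is not the observed size. At given $M/r_O$, the size of the M87 shadow thus places no bound on $\ell$. The images approaching the shadow do depend on $\ell$, through (3.4).

## V. Summary and Conclusion

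In this paper, we have solved the exact lens equation by expanding about the photon sphere in the positions of the source and the observer. For the metric-affine bumblebee black hole, the single series (3.4) gives all images and Einstein rings, with the remainder bound (3.5). It needs no assumption of weak fields, small angles, large distances or small $\ell$. For charged lenses the series converges in all configurations exactly when a horizon is present. For analytic metrics with nonpositive optical curvature, it is summable to the exact answer outside the photon sphere.

For the weak-field ring, Eq. (3.12) replaces the second-order result of [3] by a convergent series with a bound on every term. These results assume a static spacetime and static observers, and we have not derived a new observational bound on $\ell$. Applying them to sources at cosmological distances would require a solution that includes the expansion of the Universe.
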